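# Lightest edges and the commutative quotient of Fomin–Kirillov algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that the commutative quotient of the Fomin–Kirillov algebra of a graph is its Artinian Orlik–Terao algebra. His proof rests on the Orlik–Terao basis theorem. We give a short, self-contained proof based on one observation: in a weighted forest, sending $x_{ij}$ to the lightest edge on the path from $i$ to $j$ respects the Fomin–Kirillov relations. With different weights, the same observation gives Liu's second theorem, on bases of noncrossing trees, without the Diamond Lemma.

## 1. Introduction

We work over any field $\Bbbk$. The *Fomin–Kirillov algebra* $\mathcal E_n$ [4] has generators $x_{ij}=-x_{ji}$, for distinct $i,j\in[n]$, and relations

$$x_{ij}^2=0,\qquad x_{ij}x_{kl}=x_{kl}x_{ij},\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0,$$

where different letters denote different indices. For a simple graph $G$ on $[n]$, let $\mathcal E_G$ be the subalgebra generated by the $x_{ij}$ with $ij\in G$. Let $\mathcal E_G^{ab}$ be its quotient by its commutator ideal.

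The *Artinian Orlik–Terao algebra* $U_G$ [8] is the commutative algebra with generators $u_{ij}=-u_{ji}$, for $ij\in G$, and the following relations. Here $\mathbf v_1,\dots,\mathbf v_n$ is the standard basis of $\Bbbk^n$.

- **(U1)** A monomial is zero if it has a repeated variable or its edges contain a cycle.
- **(U2)** If $\sum_p c_p(\mathbf v_{i_p}-\mathbf v_{j_p})=0$, then $\sum_p c_p\prod_{q\ne p}u_{i_qj_q}=0$.

The main theorem of Liu's paper, stated there over $\mathbb Q$, is the following. The formula for the Hilbert series had been conjectured by Kirillov.

**Theorem A** ([7, Theorem 2.5 and Corollary 2.6]). *For every graph $G$, the assignment $u_{ij}\mapsto x_{ij}$ defines an isomorphism $U_G\cong\mathcal E_G^{ab}$ of graded algebras. Their Hilbert series is $(-t)^n\chi_G(-1/t)$, where $\chi_G$ is the chromatic polynomial.*

Liu's second theorem concerns the span $\mathcal E_G^\sigma$ of those products of $n-1$ generators of $\mathcal E_G$ whose transpositions $(i\ j)$ multiply to $\sigma=(1\ 2\ \cdots\ n)$. A graph on $[n]$ is *noncrossing* if it has no edges $ac,bd$ with $a<b<c<d$. Each noncrossing spanning tree $T$ of $G$ determines a monomial $x_T$, defined in Section 4. The tree is *$G$-reduced* if there is no edge $e\in G\setminus T$ such that $T+e$ is noncrossing and $e$ joins the two largest vertices of the cycle in $T+e$.

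**Theorem B** ([7, Theorem 3.10]). *The $x_T$ with $T$ a $G$-reduced tree form a basis of $\mathcal E_G^\sigma$. The relations $(*)$ of Section 4 generate all linear relations among the tree monomials. Reduction by $(*)$, in any order, computes the expansion in this basis.*

### Previous proofs

Since $\mathcal E_G$ is defined as a subalgebra, it comes with no presentation. The difficulty in both theorems is to exclude unexpected relations.

For Theorem A, Liu identifies $\mathcal E_n^{ab}$ with $U_{K_n}$. He then embeds $U_G$ in $U_{K_n}$ by applying the no-broken-circuit basis theorem of [8] to both algebras. The difficulty thus lies in the linear independence asserted by that theorem. The usual proofs of such basis theorems use induction on a matroid, through flats or deletion–contraction; see the survey [2] and its references. The shortest alternative I know passes to the associated graded of the Varchenko–Gelfand ring and counts chambers by the theorems of Zaslavsky and Rota [3, 11].

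For Theorem B, Liu first treats $K_n$ by the Diamond Lemma. He then follows a "signature" of each tree through the reduction to the basis for $K_n$. He notes that this gives a second route to Theorem A. I know of no later proof of either theorem.

### What is new

The contribution is a single independence criterion, Lemma 2, proved in a few lines from the defining relations of $\mathcal E_n$.

- With distinct edge weights, it gives Theorem A. It replaces the Orlik–Terao basis theorem and the comparison with $U_{K_n}$, and it uses no induction, contraction, filtration or chamber count. The basis theorem for graphs comes out as a by-product.
- With the tied weights $-\max(i,j)$, it gives the independence in Theorem B for all $G$ at once. It replaces both the confluence computation and the analysis of signatures under reduction. Liu remarks that the no-broken-circuit argument does not apply directly to most $G$ [7, Remark 3.5]. Allowing ties removes this obstacle.

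The criterion has antecedents. The top coefficient of the map in Lemma 1 is an instance of the graph–tree pairing of Tourtchine and Sinha, and the three-term check is essentially the one in [9]. Related functionals detect no-broken-circuit monomials in the form of iterated residues [2, 10] and toric homology classes [6]. The remaining ingredients are known, and we credit and prove them where they occur.

Sections 2 and 3 contain the whole proof of Theorem A.

## 2. The independence criterion

Give the edges of $G$ real weights $w(e)$, with ties allowed. For $e=ij$ with $i<j$, write $x_e=x_{ij}$ and $u_e=u_{ij}$. For a set $S$ of edges, put

$$w(S)=\sum_{e\in S}w(e),\qquad u_S=\prod_{e\in S}u_e\in U_G,\qquad \bar x_S=\prod_{e\in S}x_e\in\mathcal E_G^{ab}.$$

For a forest $F\subseteq G$, let $\Lambda_F=\Bbbk[\varepsilon_f:f\in F]/(\varepsilon_f^2:f\in F)$. For $f=ab$ with $a<b$, write $\varepsilon_{ab}=\varepsilon_f=-\varepsilon_{ba}$. Order the edges of $F$ by weight, breaking ties once and for all. The word "lightest" refers to this order.

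**Lemma 1.** *There is an algebra homomorphism $\rho_F:\mathcal E_n\to\Lambda_F$ given as follows. If $F$ has no path from $i$ to $j$, then $\rho_F(x_{ij})=0$. Otherwise $\rho_F(x_{ij})=\varepsilon_{ab}$, where $a\to b$ is the lightest step on the path from $i$ to $j$.*

*Proof.* The images are antisymmetric in $i,j$, commute, and square to zero. It remains to check the three-term relation. If $i,j,k$ do not all lie in one component of $F$, at least two of the three images vanish, and so do all three products.

Otherwise, let $f$ be the lightest edge in the union of the three paths between $i,j,k$. Deleting $f$ separates one of these vertices from the other two. By cyclic symmetry, assume it is $j$. The paths $i\to j$ and $j\to k$ then cross $f$ in opposite directions. So $(x_{ij},x_{jk},x_{ki})$ maps to $(\varepsilon,-\varepsilon,z)$, with $\varepsilon=\pm\varepsilon_f$ and some $z\in\Lambda_F$. The relation becomes $-\varepsilon^2-\varepsilon z+z\varepsilon=0$, which holds. ∎

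Since $\Lambda_F$ is commutative, the restriction of $\rho_F$ to $\mathcal E_G$ factors through $\mathcal E_G^{ab}$.

Call an edge $e\in G$ *active* for a set $S$ of edges if its ends are joined by a path in $S$ whose edges all have weight strictly greater than $w(e)$.

**Lemma 2.** *Let $\mathcal F$ be a family of forests in $G$, none of which has an active edge. Suppose that distinct members of $\mathcal F$ have distinct multisets of edge weights. Then the $\bar x_S$, for $S\in\mathcal F$, are linearly independent in $\mathcal E_G^{ab}$.*

*Proof.* Suppose $\sum_S c_S\bar x_S=0$, where the sum is nonempty and every $c_S\ne0$. By homogeneity, we may assume that all the forests in the sum have the same size. Let $F$ be one of greatest total weight, and apply $\rho_F$.

If $\rho_F(\bar x_S)\ne0$, then $\rho_F$ sends the $x_e$, for $e\in S$, to distinct variables $\pm\varepsilon_{f(e)}$. Thus $e\mapsto f(e)$ is a bijection $S\to F$. Since $e$ is not active for $F$, we have $w(f(e))\le w(e)$. But $w(F)\ge w(S)$, so equality holds for every $e$. Hence $S$ and $F$ have the same multiset of weights, and $S=F$.

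It follows that $c_F\prod_{f\in F}\varepsilon_f=0$, a contradiction. ∎

## 3. Proof of Theorem A

We need one identity, due to Blasiak, Liu and Mészáros [1].

**Lemma 3.** *Let $i_1,\dots,i_m$ be distinct, with $m\ge2$, and put $y_p=x_{i_pi_{p+1}}$, with indices modulo $m$. Then in $\mathcal E_n$,*

$$\sum_{p=1}^m y_{p+1}\cdots y_m\,y_1\cdots y_{p-1}=0.\tag{1}$$

*Proof.* For $m=2$ this is antisymmetry. For $m\ge3$, put $z=x_{i_1i_3}$, so that $y_1y_2=y_2z+zy_1$. By induction, applied to $i_1,i_3,\dots,i_m$,

$$Q:=y_3\cdots y_m+\sum_{p=3}^m(y_{p+1}\cdots y_m)\,z\,(y_3\cdots y_{p-1})=0.$$

Now $y_2$ commutes with $y_4,\dots,y_m$, and $y_1$ commutes with $y_3,\dots,y_{m-1}$. Hence the left side of (1) equals $y_2Q+Qy_1=0$. ∎

**The map exists.** For a cycle in $G$, identity (1) involves only generators of $\mathcal E_G$. So in $\mathcal E_G^{ab}$ we have

$$\sum_p\prod_{q\ne p}y_q=0.\tag{2}$$

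The generators square to zero, and multiplying (2) by $y_1$ gives $y_1\cdots y_m=0$. Thus (U1) holds in $\mathcal E_G^{ab}$.

For a fixed list of edges, (U2) is linear in $(c_p)$. The allowed vectors $(c_p)$ form the cycle space of that list, which is spanned by signed indicator vectors of cycles; a repeated edge counts as a cycle of length two. For such a vector, (U2) is a monomial multiple of (2), up to sign. Thus $u_{ij}\mapsto x_{ij}$ defines a graded surjection $\varphi:U_G\to\mathcal E_G^{ab}$.

**The map is injective.** Choose distinct edge weights, and let $\mathcal N$ be the family of edge sets with no active edge. These are Whitney's no-broken-circuit sets. They are forests, since the lightest edge of any cycle in $S$ is active for $S$.

By (U1), the monomials $u_S$ of forests span $U_G$. Suppose $e$ is active for a forest $S$, and let $P\subseteq S$ be the path joining its ends. Relation (U2) for the cycle $P+e$, multiplied by $u_{S\setminus P}$, gives

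$$u_S=\sum_{f\in P}\pm\,u_{S-f+e}.$$

Every forest on the right has smaller total weight than $S$. So the $u_S$ with $S\in\mathcal N$ span $U_G$. Their images under $\varphi$ are linearly independent by Lemma 2. Hence they form a basis, and $\varphi$ is an isomorphism.

**The Hilbert series.** We count $\mathcal N$ by Whitney's argument [12]. Inclusion–exclusion over monochromatic edges gives $\chi_G(q)=\sum_{S\subseteq G}(-1)^{|S|}q^{c(S)}$, where $c(S)$ is the number of components of $([n],S)$.

If $e$ is active for $S$, adding or removing $e$ changes neither the components nor the set of active edges, because $e$ can be bypassed along heavier edges. Toggling the lightest active edge therefore cancels all terms with $S\notin\mathcal N$. This leaves

$$\chi_G(q)=\sum_{S\in\mathcal N}(-1)^{|S|}q^{n-|S|}.$$

So $(-t)^n\chi_G(-1/t)=\sum_{S\in\mathcal N}t^{|S|}$, which is the Hilbert series. ∎

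## 4. Proof of Theorem B

Assume $n\ge2$, and compose permutations from right to left. Section 4.1 reproves the known dictionary between monomials and trees ([5] and [7, Propositions 3.2 and 3.3]). Section 4.2 applies Lemma 2.

### 4.1. Monomials and trees

The *local order* at a vertex $v$ lists the edges $va$ in the order $a=v-1,\dots,1,n,\dots,v+1$. An ordering of the edges of a noncrossing tree $T$ is *admissible* if it agrees with every local order.

Admissible orderings exist. For a connected graph $H$ on $[n]$, let $D(H)$ be the digraph whose nodes are the edges of $H$, with an arrow $e\to f$ whenever $e$ immediately precedes $f$ in a local order. It is connected and has $\sum_v(\deg v-1)=2|H|-n$ arrows. So $D(T)$ has $n-1$ nodes and $n-2$ arrows. It is therefore an oriented tree, and any topological ordering of it is admissible.

Define $x_T$ to be the product of the $x_e$, for $e\in T$, in an admissible order. Two admissible orderings differ by swaps of adjacent disjoint edges. So neither $x_T$ nor the corresponding product of transpositions depends on the choice.

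**Lemma 4.** *Let $H$ be a connected noncrossing graph on $[n]$ with $n$ edges, and let $i_1<\dots<i_m$ be the vertices of its cycle. The edges of the cycle are $e_p=i_pi_{p+1}$, with indices modulo $m$. All the trees $H-e_p$ have the same product of transpositions, and*

$$x_{H-e_{m-1}}=x_{H-e_m}-\sum_{p=1}^{m-2}x_{H-e_p}.\tag{$*$}$$

*Proof.* Place $1,\dots,n$ around a circle. For each edge of the cycle, the other vertices of the cycle form a path that does not cross it, so they lie on one side of it. This identifies the edges as the $e_p$.

At $i_p$, the edge $e_{p-1}$ immediately precedes $e_p$, since an edge between them would be a chord of the cycle or would cross it. Thus $D(H)$, which has $n$ nodes and $n$ arrows, contains the directed cycle $e_1\to\dots\to e_m\to e_1$. Contracting this cycle to a node $\bullet$ leaves an oriented tree. Let $L\bullet R$ be a topological ordering of that tree. Then for every $p$,

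$$L\ e_{p+1}\cdots e_m\,e_1\cdots e_{p-1}\ R$$

is an admissible ordering of $H-e_p$. The transpositions of the middle part multiply to $(i_1\ \cdots\ i_m)$ for every $p$.

Finally, multiply (1) on the left and right by the monomials of $L$ and $R$. Since $y_m=-x_{e_m}$ and $y_p=x_{e_p}$ for $p<m$, this gives $(*)$. ∎

**Lemma 5.** *A sequence of $n-1$ transpositions has product $\sigma$ if and only if it is an admissible ordering of a noncrossing tree on $[n]$.*

*Proof.* The path $12,23,\dots,(n-1)n$ has product $\sigma$. Any other noncrossing tree misses an edge of this path. Add that edge, which crosses nothing, and delete an edge of the resulting cycle that is not on the path. By Lemma 4 the product is unchanged. Repeating this step leads to the path, so every noncrossing tree has product $\sigma$.

For the converse, use induction on $n$, the case of one vertex being trivial. The transpositions form a connected graph, hence a tree $T$. Let $ij$, with $i<j$, be the last one. The others have product

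$$\sigma\,(i\ j)=(i+1\ \cdots\ j)\,(1\ \cdots\ i\ \ j+1\ \cdots\ n).$$

The two components of $T-ij$ are invariant under this product, so their vertex sets are $\{i+1,\dots,j\}$ and its complement. By induction, each component is noncrossing and admissibly ordered. They lie on opposite sides of the chord $ij$, so $T$ is noncrossing. Also $ij$ is last in the local orders at $i$ and at $j$, so the whole ordering is admissible. ∎

### 4.2. The basis

Let $d_j(T)$ be the number of edges of $T$ whose larger endpoint is $j$. These numbers take the place of Liu's signature. The exchange in the next proof is adapted from [7, Lemma 3.8].

**Lemma 6.** *A $G$-reduced tree $T$ is determined by the numbers $d_j(T)$.*

*Proof.* Let $T_j$ be the forest induced on $[j]$. If $ab$ is an edge and $a<v<b$, a path from $v$ cannot leave the interval $[a,b]$ without meeting $a$ or $b$. Since $T$ is connected, it follows that the components of each $T_j$ are intervals. So $j$ has exactly one neighbour in each of the last $d_j(T)$ components of $T_{j-1}$.

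Suppose $T\ne T'$ are $G$-reduced and have the same numbers. Take the least $j$ with $T_j\ne T'_j$. Some component of $T_{j-1}=T'_{j-1}$ contains vertices $a\ne b$ with $aj\in T$ and $bj\in T'$. By symmetry, assume $a<b$.

The graph $T+bj$ is noncrossing. Indeed, the edges of $T_{j-1}$ belong to $T'$, and an edge that ends beyond $j$ and crosses $bj$ would also cross $aj$. The cycle of $T+bj$ has largest vertex $j$, whose neighbours on the cycle are $a<b$. By Lemma 4, $b$ is its second largest vertex. So $T$ is not $G$-reduced, a contradiction. ∎

*Proof of Theorem B.* By Lemma 5, the $x_T$ for noncrossing spanning trees $T\subseteq G$ span $\mathcal E_G^\sigma$. Such a tree fails to be $G$-reduced exactly when it is the left side of $(*)$ for some $H\subseteq G$. Each tree on the right has a larger sum of smaller endpoints, because $e_{m-1}$ replaces an edge whose smaller endpoint is less than $i_{m-1}$. So every sequence of reductions terminates, and the $x_T$ for $G$-reduced $T$ span.

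Now put $w(ij)=-\max(i,j)$. No edge is active for any forest: if $i<j$, every path from $i$ to $j$ has an edge at $j$, and that edge has weight at most $-j=w(ij)$. By Lemma 6, distinct $G$-reduced trees have distinct multisets of weights. By Lemma 2, their monomials are linearly independent, even after passing to $\mathcal E_G^{ab}$.

They therefore form a basis, and every complete reduction gives the expansion in that basis. In particular, every linear relation among the $x_T$ reduces to zero by $(*)$. ∎
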